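\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\F{\mathcal F}
\newcommand\D{\mathcal D}
\newcommand\SI{\mathcal{SI}}
\newcommand\I{\mathbf 1}
\renewcommand{\P}{\mathbb P}
\newcommand\E{\mathbb E}
\newcommand\RR{\mathbb R}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\sign}{sign}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[A short proof of the Bichteler--Dellacherie Theorem]{A short proof of the Bichteler--Dellacherie Theorem and of its arbitrage versions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that every good integrator is a semi-martingale. A bounded good integrator is stopped as soon as one of countably many explicit trading strategies has a conditional probability above one half of making a large gain. Up to this one stopping time, the Doob decompositions on all dyadic grids are bounded in $L^2$, and a weak limit point gives the decomposition in continuous time. No convex combinations, quasimartingale theory, Doob--Meyer Theorem or change of measure are needed.

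A pathwise inequality going back to Burkholder yields the converse, as well as the two \emph{no free lunch} characterizations of semi-martingales due to Beiglb\"ock, Schachermayer and Veliyev.
\end{abstract}

\maketitle

\section{Introduction}

Throughout, $(\Omega,\F,(\F_t)_{0\le t\le1},\P)$ is a filtered probability space under the usual conditions, and $S$ is a real-valued, c\`adl\`ag, adapted process. Any other finite horizon reduces to this one by rescaling time. Stopping times take values in $[0,1]\cup\{\infty\}$, with $\inf\emptyset=\infty$, and $S^\tau_t=S_{t\wedge\tau}$.

The vector space $\SI$ of \emph{simple integrands} consists of the processes
\begin{equation}\label{simple}
H=\sum_{j=1}^N h_j\I_{(\eta_{j-1},\eta_j]},
\end{equation}
where $0=\eta_0\le\dots\le\eta_N=1$ are stopping times and $h_j$ is bounded and $\F_{\eta_{j-1}}$-measurable. Their integrals are the finite sums
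$$(H\cdot S)_t=\sum_{j=1}^N h_j\,(S_{t\wedge\eta_j}-S_{t\wedge\eta_{j-1}}).$$
For a process $X$ we put $\|X\|_\infty=\sup_t\|X_t\|_{L^\infty(\P)}$, and $TV(X)$ denotes its pathwise total variation on $[0,1]$.

\begin{definition}
$S$ is a {\sffamily good integrator} if $(H^n\cdot S)_1\to0$ in probability whenever $H^n\in\SI$ and $\|H^n\|_\infty\to0$.
\end{definition}

By linearity, this holds if and only if for every $\eps>0$ there is $c>0$ such that
\begin{equation}\label{GI}
\P\big[|(H\cdot S)_1|>c\big]\le\eps\qquad\text{for all $H\in\SI$ with $\|H\|_\infty\le1$.}
\end{equation}
The structure of these processes is described by the Bichteler--Dellacherie Theorem.

\begin{theorem}[\cite{Bich79,Bich81,Dell80}]\label{BD}
The following conditions on $S$ are equivalent.
\begin{enumerate}
\item $S$ is a good integrator.
\item $S$ is a {\sffamily semi-martingale}, that is, $S=M+A$ for a c\`adl\`ag local martingale $M$ and a c\`adl\`ag, adapted process $A$ of finite variation.
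\end{enumerate}
\end{theorem}

The difficulty lies in $(1)\Rightarrow(2)$. The classical proof (see \cite{DeMe82,Prot04}) uses a separation theorem to find an equivalent measure under which $S$ is a quasimartingale, and then applies the theorems of Rao, Doob--Meyer and Girsanov. Lowther \cite{Lowt11} argues by an orthogonal decomposition, with stochastic integration already in hand. Beiglb\"ock, Schachermayer and Veliyev \cite{BSV11} start from the Doob decompositions on dyadic grids. They control each of them up to a stopping time that depends on the grid, and reconcile these times through convex combinations.

The simplest proof we know of, and the closest to ours, is that of Beiglb\"ock and Siorpaes \cite{BeSi14}. They too obtain one stopping time for each grid. From these they build a limiting time by means of Mazur's lemma and Egorov's theorem, and show that the stopped process is a quasimartingale. The decomposition then comes from Rao's theorem and the continuous time Doob--Meyer Theorem.

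Here we write down a single stopping time which serves all grids, so that no limit of stopping times has to be formed. It also gives a bound in $L^2$ rather than in $L^1$, and this makes the theorems of Rao and Doob--Meyer unnecessary. Apart from elementary facts on stopping times, we use only optional sampling, the existence of c\`adl\`ag versions of martingales, and the fact that a bounded sequence in $L^2$ has a weakly convergent subsequence.

\medskip

In \cite{BSV11}, Theorem \ref{BD} is strengthened in the language of Mathematical Finance. Think of $S$ as a price, of $H$ as the number of shares held, and of $H\cdot S$ as the resulting gain. It then suffices to test $S$ on strategies whose losses stay small at all times.

\begin{definition}[\cite{BSV11}]
A sequence $H^n\in\SI$ is a {\sffamily free lunch with vanishing risk and little investment} if $\|H^n\|_\infty\to0$ and $\|(H^n\cdot S)^-\|_\infty\to0$, while $(H^n\cdot S)_1^+$ does not tend to $0$ in probability.
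\end{definition}

We call $S$ \emph{locally bounded} if there are stopping times $\varrho$ with $\P[\varrho<\infty]$ arbitrarily small for which $S^\varrho-S_0$ is bounded.

\begin{theorem}[{\cite[Theorem 1.6]{BSV11}}]\label{LB}
A locally bounded process $S$ is a semi-martingale if and only if it admits no free lunch with vanishing risk and little investment.
\end{theorem}

This contains \cite[Theorem 7.2]{DeSc94}; see \cite{KaPl11} for related results on prices bounded from below. For general $S$, the losses are measured in probability.

\begin{theorem}[{\cite[Theorem 1.7]{BSV11}}]\label{UB}
$S$ is a semi-martingale if and only if $(H^n\cdot S)_1^+\to0$ in probability for every sequence $H^n\in\SI$ such that $\|H^n\|_\infty\to0$ and $\sup_t(H^n\cdot S)_t^-\to0$ in probability.
\end{theorem}

We deduce both results from Theorem \ref{BD} by one pathwise inequality, which also proves $(2)\Rightarrow(1)$.

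\begin{remark}
Several ingredients are borrowed. Trading on the sign of the discrete drift is used in \cite{BSV11,BeSi14}, and stopping the resulting gain at a fixed level in \cite{BeSi14}. Weak limits of discrete Doob decompositions go back to Rao \cite{Rao69}. Lemma \ref{Drift} combines an argument of John--Nirenberg type \cite{JoNi61} (see \cite{Emer85} for versions based on conditional probabilities) with the classical energy inequality \cite{DeMe82}. The function in the Appendix is Burkholder's \cite{Burk91}, and the reading of such functions as trading strategies is developed in \cite{BeNu14}. What is new, to our knowledge, is the stopping time \eqref{tau} as a route to Theorem \ref{BD}, and the pathwise reduction of Theorems \ref{LB} and \ref{UB} to that theorem.
\end{remark}

\section{The idea of the construction}\label{Idea}

Suppose that $\|S\|_\infty\le1$ and that \eqref{GI} holds for given $\eps$ and $c$. Let $\D_n=\{0,2^{-n},\dots,1\}$ and $\Delta^n_uX=X_{u+2^{-n}}-X_u$. Unless stated otherwise, sums over $u$ run through $\D_n\setminus\{1\}$. The drift of $S$ on this grid, the strategy which follows its sign, and the gain of that strategy are
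$$a^n_u=\E[\Delta^n_uS\,|\,\F_u],\qquad H^n=\sum_u\sign(a^n_u)\I_{(u,u+2^{-n}]},\qquad G^n=H^n\cdot S,$$
where $\sign 0=0$. Thus
\begin{equation}\label{gain}
|\Delta^n_uG^n|\le2\qquad\text{and}\qquad\E[\Delta^n_uG^n\,|\,\F_u]=|a^n_u|.
\end{equation}

We want to bound $\sum_u|a^n_u|$ uniformly in $n$. By \eqref{gain}, the part of this sum accumulated until $G^n$ first exceeds $c$ on $\D_n$ has expectation at most $c+2$. By \eqref{GI}, this level is exceeded with probability at most $\eps$. However, \eqref{GI} gives no direct bound on the union of these events over $n$, since an investor does not know in advance which $H^n$ will succeed.

What she does know at time $t$ is the \emph{conditional probability} that $H^n$, started at $t$, will gain more than $c$. Let her wait until this probability exceeds $\frac12$ for some $n$, and then follow that strategy. She wins on at least half of the occasions on which she trades, so the probability that she ever trades is at most $2\eps$.

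As long as she is waiting, on the other hand, each further gain of size $c$ has conditional probability at most $\frac12$, on every grid. The expected drift accumulated during the wait should therefore be at most $(c+2)(1+\frac12+\frac14+\cdots)$. The two lemmas of the next section make these two observations precise.

\section{A decomposition result for bounded processes}

\begin{proposition}\label{Main}
Let $S$ be a good integrator with $\|S\|_\infty\le1$, and let $\eps>0$. There is a stopping time $\tau$ with $\P[\tau<\infty]\le2\eps$ such that $S^\tau=M+A$, where $M$ is a c\`adl\`ag square-integrable martingale and $\E[TV(A)]<\infty$.
\end{proposition}

Choose $c$ as in \eqref{GI} and keep the notation of Section \ref{Idea}. For $n\ge1$ and $t\in\D_n$ put
$$\sigma^n_t=\inf\{s\in\D_n:\ s>t,\ G^n_s-G^n_t>c\},\qquad
B^n_t=\big\{\P[\sigma^n_t<\infty\,|\,\F_t]>\tfrac12\big\}\in\F_t,$$
and define
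\begin{equation}\label{tau}
\tau(\omega)=\inf\{t:\ t\in\D_n\text{ and }\omega\in B^n_t\text{ for some }n\ge1\}.
\end{equation}
The event $\{\tau<s\}$ is the union of the countably many $B^n_t$ with $t<s$. Since the filtration is right-continuous, $\tau$ is a stopping time.

\begin{lemma}\label{Rare}
$\P[\tau<\infty]\le2\eps$.
\end{lemma}

\begin{proof}
It is enough to bound the probability of a finite union $B^{n_1}_{t_1}\cup\dots\cup B^{n_m}_{t_m}$, labelled so that $t_1\le\dots\le t_m$. This union is partitioned by the sets
$$E_i=B^{n_i}_{t_i}\setminus\bigcup_{j<i}B^{n_j}_{t_j}\in\F_{t_i}.$$
Write $\sigma_i=\sigma^{n_i}_{t_i}$. Then
$$H=\sum_{i=1}^m\I_{E_i}\I_{(t_i,\sigma_i\wedge1]}H^{n_i}$$
is a simple integrand with $\|H\|_\infty\le1$, and $(H\cdot S)_1>c$ on each $E_i\cap\{\sigma_i<\infty\}$. By \eqref{GI} and conditioning on $\F_{t_i}$,
\[
\eps\ge\sum_{i=1}^m\P\big[E_i\cap\{\sigma_i<\infty\}\big]\ge\frac12\sum_{i=1}^m\P[E_i].\qedhere
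\]
\end{proof}

\begin{lemma}\label{Drift}
For every $n$, the sum $V^n=\sum_u\I_{\{u<\tau\}}|a^n_u|$ satisfies $\|V^n\|_{L^2}\le3(c+2)$.
\end{lemma}

\begin{proof}
Fix $n$ and set
$$R_t=\sum_{u\ge t}\I_{\{u<\tau\}}|a^n_u|\quad(t\in\D_n),\qquad
v=\max_{t\in\D_n}\big\|\E[R_t\,|\,\F_t]\big\|_{L^\infty}.$$
The number $v$ is finite because $|a^n_u|\le2$. For $t\in\D_n$, splitting the sum at $\sigma=\sigma^n_t$ gives
$$R_t\le\sum_{u\ge t}\I_{\{u<\sigma\}}|a^n_u|+\sum_{s\in\D_n,\,s>t}\I_{\{\sigma=s\}}R_s.$$
We take conditional expectations given $\F_t$. By \eqref{gain}, the first sum contributes $\E[G^n_{\sigma\wedge1}-G^n_t\,|\,\F_t]$. This is at most $c+2$, as the gain overshoots $c$ by at most $2$. In the second sum we first condition the term with index $s$ on $\F_s$. Thus
$$\E[R_t\,|\,\F_t]\le c+2+v\,\P[\sigma<\infty\,|\,\F_t].$$
Outside $B^n_t$ the right side is at most $c+2+v/2$. On $B^n_t\in\F_t$ we have $\tau\le t$, so $R_t=0$ and the left side vanishes. Hence $v\le c+2+v/2$, that is, $v\le2(c+2)$.

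Finally, expanding the square shows that $R_0^2\le2\sum_u\I_{\{u<\tau\}}|a^n_u|R_u$. Conditioning the term with index $u$ on $\F_u$, we obtain
\[
\E[(V^n)^2]=\E[R_0^2]\le2v\,\E[R_0]\le2v^2\le8(c+2)^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{Main}]
Let $\tau_n=\inf\{t\in\D_n:t\ge\tau\}$, and for $t\in\D_n$ put
$$A^n_t=\sum_{u<t}\I_{\{u<\tau\}}a^n_u,\qquad M^n_t=S_{t\wedge\tau_n}-A^n_t.$$
The increments of $M^n$ are $\I_{\{u<\tau\}}(\Delta^n_uS-a^n_u)$, so $M^n$ is a martingale on $\D_n$. Since $|M^n_1|\le1+V^n$, Lemma \ref{Drift} provides a subsequence along which $M^n_1$ converges weakly in $L^2$ to some $\xi$. All limits in $n$ are taken along this subsequence. Let $M$ be a c\`adl\`ag version of $M_t=\E[\xi\,|\,\F_t]$, and let $A=S^\tau-M$.

Fix a dyadic $t$. Conditional expectation is weakly continuous on $L^2$, so $M^n_t=\E[M^n_1\,|\,\F_t]\to M_t$ weakly. Also $S_{t\wedge\tau_n}\to S_{t\wedge\tau}$ in $L^2$, because $\tau_n\downarrow\tau$ and $S$ is bounded and right-continuous. Therefore $A^n_t\to A_t$ weakly. For each $m$, summing over $u\in\D_m\setminus\{1\}$, it follows that
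$$\E\sum_u|\Delta^m_uA|=\lim_n\E\sum_u\sign(\Delta^m_uA)\,\Delta^m_uA^n\le\sup_n\E[V^n]\le3(c+2).$$
As $A$ is right-continuous, $\sum_u|\Delta^m_uA|$ increases to $TV(A)$ when $m\to\infty$. Monotone convergence gives $\E[TV(A)]\le3(c+2)$.
\end{proof}

\section{Proofs of the main theorems}

What remains of the implication $(1)\Rightarrow(2)$ is the usual localization. Note that good integrators form a vector space. It contains the c\`adl\`ag, adapted processes $A$ of finite variation, since $|(H\cdot A)_1|\le\|H\|_\infty TV(A)$. It is stable under stopping, since $H\cdot S^\varrho=(H\I_{(0,\varrho\wedge1]})\cdot S$.

\begin{proof}[Proof of Theorem \ref{BD}, $(1)\Rightarrow(2)$]
Let $\eps>0$. The paths of $S$ are bounded, so for large $k$ the time $\varrho=\inf\{t:|S_t|>k\}$ satisfies $\P[\varrho<\infty]\le\eps$. The process $J_t=S_{\varrho\wedge1}\I_{\{\varrho\le t\}}$ has finite variation, and $X=S^\varrho-J$ is a good integrator with $|X|\le k$. Take $\tau$ from Proposition \ref{Main} applied to $X/k$. Then $S^{\varrho\wedge\tau}=X^\tau+J^\tau$ is the sum of a martingale and a process of finite variation, and $\P[\varrho\wedge\tau<\infty]\le3\eps$.

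We thus have stopping times $\theta_j$ with $\P[\theta_j<\infty]\to0$ and decompositions $S^{\theta_j}=M^j+A^j$ of this kind. Put $\alpha_0=0$ and $\alpha_j=\theta_1\vee\dots\vee\theta_j$. Almost surely $\alpha_j=\infty$ for large $j$, and $\alpha_j=\theta_j$ whenever $\alpha_j>\alpha_{j-1}$. Hence
$$S=\sum_{j\ge1}\big((M^j)^{\alpha_j}-(M^j)^{\alpha_{j-1}}\big)+\Big[S_0+\sum_{j\ge1}\big((A^j)^{\alpha_j}-(A^j)^{\alpha_{j-1}}\big)\Big],$$
with finitely many non-zero terms on almost every path. The bracket has finite variation. The first series, stopped at $\alpha_l$, is the sum of its first $l$ terms and therefore a martingale. So this series is a local martingale.
\end{proof}

The remaining assertions follow from the next lemma, which is proved in the Appendix. It converts any large gain or loss into a large gain, at a risk of only $2|S_t|$.

\begin{lemma}\label{Path}
Let $S_0=0$, let $c>0$, and let $H\in\SI$ satisfy $\|H\|_\infty\le1$. There is $K\in\SI$ with $\|K\|_\infty\le2$ such that, almost surely,
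\begin{equation}\label{hedge}
(K\cdot S)_t\ge c\,\I_{\{|(H\cdot S)_t|\ge c\}}-2|S_t|,\qquad0\le t\le1.
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem \ref{BD}, $(2)\Rightarrow(1)$]
Only the local martingale $M$ has to be considered, and we may assume that $M_0=0$. If $M$ is a martingale, apply Lemma \ref{Path} to it. Optional sampling gives $\E[(K\cdot M)_1]=0$, so
$$c\,\P\big[|(H\cdot M)_1|\ge c\big]\le2\,\E|M_1|\qquad\text{whenever }\|H\|_\infty\le1,$$
and \eqref{GI} follows. In general, $M$ coincides with a martingale outside an event of arbitrarily small probability, so \eqref{GI} holds again.
\end{proof}

\begin{proof}[Proof of Theorems \ref{LB} and \ref{UB}]
We may assume that $S_0=0$. A semi-martingale is a good integrator, and therefore satisfies the conditions of both theorems.

Suppose that $S$ is not a semi-martingale. By Theorem \ref{BD} it is not a good integrator, so there are $\delta>0$ and $H^n\in\SI$ with $\|H^n\|_\infty\le1$ and $\P[|(H^n\cdot S)_1|\ge n]\ge\delta$. Let $K^n$ be given by Lemma \ref{Path} for $H^n$ and $c=n$, and put $L^n=K^n/n$. Then \eqref{hedge} yields
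$$\|L^n\|_\infty\le\tfrac2n,\qquad(L^n\cdot S)^-_t\le\tfrac2n|S_t|,\qquad\liminf_n\P\big[(L^n\cdot S)_1\ge\tfrac12\big]\ge\delta.$$
Since $\sup_t|S_t|<\infty$, the sequence $(L^n)$ violates the condition of Theorem \ref{UB}.

If $S$ is locally bounded, choose $\varrho$ such that $S^\varrho$ is bounded and $\P[\varrho<\infty]\le\delta/2$. The strategy $L^n\I_{(0,\varrho\wedge1]}$ never loses more than $2\|S^\varrho\|_\infty/n$, and it agrees with $L^n$ on $\{\varrho=\infty\}$. These strategies therefore form a free lunch with vanishing risk and little investment.
\end{proof}

\section*{Appendix: Burkholder's function}

Let $Q=\{(x,s)\in\RR^2:|x|+|s|<1\}$. For $|h|\le1$ define
$$U(x,s)=\begin{cases}x^2-s^2&\text{on }Q,\\ 1-2|s|&\text{off }Q,\end{cases}
\qquad
\kappa(x,s,h)=\begin{cases}2(hx-s)&\text{on }Q,\\ -2\sign s&\text{off }Q.\end{cases}$$
Then $|\kappa|\le2$. Since $1-2|s|=(1-|s|)^2-s^2$, we also have
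\begin{gather}
\I_{\{|x|\ge1\}}-2|s|\le U(x,s)\le1-2|s|,\label{U1}\\
U(x,s)\le x^2-s^2\quad\text{if }|s|\le1.\label{U2}
\end{gather}
We claim that for every $d\in\RR$, with $x'=x+hd$ and $s'=s+d$,
\begin{equation}\label{U3}
U(x',s')\le U(x,s)+\kappa(x,s,h)\,d.
\end{equation}
If $(x,s)\notin Q$, this follows from \eqref{U1} and $|s'|\ge|s|+d\sign s$. If $(x,s)\in Q$, the right side equals $(x')^2-(s')^2+(1-h^2)d^2$, so \eqref{U2} settles the case $|s'|\le1$. In the remaining case we may assume that $s'>1$, changing the signs of $s,d,h$ if necessary. Then $d>0$ and $p=|x|+s<1$, and the right side of \eqref{U3} is at least
$$x^2-s^2-2pd=p^2-2ps'=1-2s'+(1-p)(2s'-1-p)\ge1-2s'=U(x',s').$$
This proves the claim.

\begin{proof}[Proof of Lemma \ref{Path}]
Replacing $S$ by $S/c$, we may take $c=1$. Write $H$ as in \eqref{simple} with $|h_j|\le1$, let $X=H\cdot S$, and set
$$K=\sum_{j=1}^N\kappa(X_{\eta_{j-1}},S_{\eta_{j-1}},h_j)\,\I_{(\eta_{j-1},\eta_j]}.$$
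For each $j$ with $\eta_{j-1}<t$, apply \eqref{U3} at $(X_{\eta_{j-1}},S_{\eta_{j-1}})$ with $h=h_j$ and $d=S_{t\wedge\eta_j}-S_{\eta_{j-1}}$. Summing over these $j$ and using $U(0,0)=0$ gives $U(X_t,S_t)\le(K\cdot S)_t$. The lower bound in \eqref{U1} now yields \eqref{hedge}.
\end{proof}

\begin{thebibliography}{BSV11}

\bibitem[BN14]{BeNu14} M.~Beiglb\"ock and M.~Nutz. Martingale inequalities and deterministic counterparts. \emph{Electron. J. Probab.} 19, 2014. arXiv:1401.4698.

\bibitem[BSV11]{BSV11} M.~Beiglb\"ock, W.~Schachermayer, and B.~Veliyev. A direct proof of the Bichteler--Dellacherie theorem and connections to arbitrage. \emph{Ann. Probab.} 39:2424--2440, 2011.

\bibitem[BS14]{BeSi14} M.~Beiglb\"ock and P.~Siorpaes. Riemann-integration and a new proof of the Bichteler--Dellacherie theorem. \emph{Stochastic Process. Appl.} 124:1226--1235, 2014. arXiv:1201.1996.

\bibitem[Bic79]{Bich79} K.~Bichteler. Stochastic integrators. \emph{Bull. Amer. Math. Soc. (N.S.)} 1:761--765, 1979.

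\bibitem[Bic81]{Bich81} K.~Bichteler. Stochastic integration and $L^p$-theory of semimartingales. \emph{Ann. Probab.} 9:49--89, 1981.

\bibitem[Bur91]{Burk91} D.~L.~Burkholder. Explorations in martingale theory and its applications. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XIX}, Lecture Notes in Math. 1464, pages 1--66. Springer, 1991.

\bibitem[DS94]{DeSc94} F.~Delbaen and W.~Schachermayer. A general version of the fundamental theorem of asset pricing. \emph{Math. Ann.} 300:463--520, 1994.

\bibitem[Del80]{Dell80} C.~Dellacherie. Un survol de la th\'eorie de l'int\'egrale stochastique. \emph{Stochastic Process. Appl.} 10:115--144, 1980.

\bibitem[DM82]{DeMe82} C.~Dellacherie and P.-A.~Meyer. \emph{Probabilities and Potential B}. North-Holland, 1982.

\bibitem[\'Eme85]{Emer85} M.~\'Emery. Une d\'efinition faible de BMO. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 21:59--71, 1985.

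\bibitem[JN61]{JoNi61} F.~John and L.~Nirenberg. On functions of bounded mean oscillation. \emph{Comm. Pure Appl. Math.} 14:415--426, 1961.

\bibitem[KP11]{KaPl11} C.~Kardaras and E.~Platen. On the semimartingale property of discounted asset-price processes. \emph{Stochastic Process. Appl.} 121:2678--2691, 2011.

\bibitem[Low11]{Lowt11} G.~Lowther. The Bichteler--Dellacherie theorem. \emph{Almost Sure} (almostsuremath.com), 28 March 2011.

\bibitem[Pro04]{Prot04} P.~Protter. \emph{Stochastic Integration and Differential Equations}. Springer, second edition, 2004.

\bibitem[Rao69]{Rao69} K.~M.~Rao. On decomposition theorems of Meyer. \emph{Math. Scand.} 24:66--78, 1969.

\end{thebibliography}

\end{document}
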